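\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{Not}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Hy}{\mathsf{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sb}{\overline{\Sigma}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\res}{res}

\begin{document}

\begin{center}
{\LARGE\bf Periodicity in the Twisted Cohomology\\[2mm] of Finite Classical Groups}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\tableofcontents

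\section{Introduction}

By a theorem of Nakaoka \cite{Nk}, the cohomology of the symmetric groups with constant coefficients is stable. With twisted coefficients in characteristic $\ell>0$ this fails: the module of vectors of sum zero in $\F_\ell^n$ has a non zero invariant exactly when $\ell$ divides $n$. R. Nagpal \cite{N1} proved that for every finitely generated FI-module $(M_n)$ the dimension of $H^t(S_n,M_n)$ is eventually \emph{periodic} in $n$ (see also \cite{Hm}). Nagpal and A. Snowden \cite{NS} then explained this by an action of the divided power algebra, building on Dold's theorem \cite{Do} that restriction is a derivation for the transfer product. They asked whether twisted homological stability is accompanied by cohomological periodicity for other families of groups (\cite{NS}, 1.6).

Their question is phrased for the coefficient systems of finite degree of \cite{RW}. For finite groups of matrices, A. Putman and S. Sam obtained homological stability far beyond finite degree. They proved it for $GL_n$ and $Sp_{2n}$ over finite rings, with coefficients in any finitely generated VIC-module or SI-module (\cite{PS}, \cite{PS2}; see \cite{KW} for orthogonal groups). Such a module may grow exponentially, as do the permutation modules on vectors or on subspaces. To our knowledge, the cohomological counterpart has been proved in one case only. Nagpal, Sam and Snowden \cite{NSS} established it for $GL_n(\F_q)$ with $\ell\nmid q$, and for those VIC-modules which come from VI-modules.

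In this paper we settle the problem in cross characteristic, for all the classical types and all finite rings (Theorem \ref{th:main}).

\medskip
\noindent\emph{Let $(G_n)$ be a tower of general linear, symplectic, orthogonal or unitary groups over a finite ring of order prime to $\ell$. Let $(M_n)$ be a finitely generated coefficient system over a field of characteristic $\ell$. Then for every $t$ the function $n\mapsto\dim H^t(G_n,M_n)$ is eventually periodic. Its period divides $w\ell^s$ for some $s$, where $w$ depends only on the tower and on $\ell$.}
\medskip

For instance, $w$ is the order of $p$ modulo $\ell$ for $GL_n(\Z/p^j)$, and the order of $q^2$ for $Sp_{2n}(\F_q)$. Neither the factor $w$ nor the power of $\ell$ can be removed.

Two ingredients of \cite{NSS} are missing in this generality. The first is a Leibniz rule. For VI-modules the transfer passes through a parabolic subgroup, and restriction to $G_{n-1}$ is a $q$-derivation. For our modules the transfer starts from a block diagonal subgroup, and the double coset formula has many more terms. We therefore remove, in a single step, a smallest space carrying an isometry of order $\ell$. A fixed point argument then cancels all the terms but two, and we obtain an ordinary derivation. The second ingredient is Nagpal's structure theorem for VI-modules \cite{N2}. We prove a substitute for it by adapting his modified shift functor to quadratic spaces.

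Throughout, $R$ is a non zero finite ring of characteristic $m$, and $k$ is a field whose characteristic $\ell>0$ does not divide $m$.

Section 2 collects what we need on quadratic spaces. In Section 3 we show that every finitely generated coefficient system is built from torsion modules and from explicit modules which we call standard. Section 4 contains the Leibniz rule, the periodicity theorem and two examples. We end with a question on the size of the period.

\section{Quadratic spaces over a finite ring}

In order to treat all the classical groups together, we use quadratic forms in the sense of Bak and Wall (see \cite{Fi}, Section 2).

\subsection{Definitions and known results}

Fix an anti-involution $r\mapsto\bar r$ of $R$, a sign $\varepsilon=\pm1$, and an additive subgroup $\Lambda\subset R$ such that
$$\{r-\varepsilon\bar r\}\subset\Lambda\subset\{r : r=-\varepsilon\bar r\},\qquad \bar r\Lambda r\subset\Lambda\ \mbox{ for all } r\in R.$$

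\begin{defin}
A \textbf{space} is a finitely generated projective right $R$-module $V$ with maps
$$h(x,y)=\beta(x,y)+\varepsilon\overline{\beta(y,x)},\qquad \mu(x)=\beta(x,x)\bmod\Lambda,$$
for some sesquilinear form $\beta$ (linear in $y$), such that $h$ identifies $V$ with its dual. An \textbf{isometry} is a linear map, not necessarily onto, which preserves $h$ and $\mu$. We denote by $\cQ$ the category of spaces and isometries, and by $G(V)$ the automorphism group of $V$.
\end{defin}

Sums of spaces are orthogonal, and a \emph{subspace} is an orthogonal summand. An isometry $g:V\to V'$ identifies $V'$ with $V\oplus(gV)^\perp$, and its adjoint $g^*$ is the projection onto $V$. We write $\Hy(P)$ for the hyperbolic space on a projective module $P$. The plane $\Hy=\Hy(R)$ has a basis $e,f$ with $h(e,f)=1$ and $\mu(e)=\mu(f)=0$. If $-V$ is $V$ with the opposite form, then $V\oplus(-V)\simeq\Hy(V)$. Thus every space is a subspace of some $\Hy^n$.

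\begin{defin}
A \textbf{tower} is a sequence $V_n=V_0\oplus X^n$, where $X$ is a non zero space which is free over $R$. We put $G_n=G(V_n)$. A \textbf{coefficient system} is a functor from the full subcategory of $\cQ$ on the $V_n$ to $k$-vector spaces.
\end{defin}

\begin{ex}
Let $R=R_0\times R_0^{op}$ with the exchange involution. Then $\cQ$ is equivalent to the category of finitely generated projective $R_0$-modules, with split injections equipped with a complement. The free modules form a tower with groups $GL_n(R_0)$, whose coefficient systems are the $\mathrm{VIC}(R_0)$-modules.

Let $R$ be commutative with trivial involution. For $\varepsilon=-1$ and $\Lambda=R$ we get $Sp_{2n}(R)$ and the $\mathrm{SI}(R)$-modules. For $\varepsilon=1$ and $\Lambda=0$ we get orthogonal groups. Non trivial involutions give unitary groups.
\end{ex}

We shall use three theorems from the literature.

\begin{theorem}\label{th:known}
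\begin{enumerate}
\item (\cite{QSS}, 3.4, or \cite{Fi}.) If $V\oplus S\simeq V'\oplus S$, then $V\simeq V'$.
\item (\cite{Fr}, Theorem B.) For every space $V$ and every $t$, the group $H_t(G(V\oplus\Hy^n),\Z)$ is independent of $n$ for large $n$.
\item (\cite{PS}.) Every submodule of a finitely generated $\mathrm{VIC}(\Z/m)$-module over $k$ is finitely generated.
\end{enumerate}
\end{theorem}

By part 1, $G(V)$ is transitive on the subspaces of $V$ of a given isomorphism type.

\subsection{Isometries of order $\ell$}

If an $\ell$-group $T$ acts on a space $V$ by isometries, averaging over $T$ is a self-adjoint idempotent. Hence $V$ is the orthogonal sum of two subspaces,
\begin{equation}\label{eq:split}
V=V^T\oplus[V,T],
\end{equation}
where $[V,T]$ is generated by the elements $gv-v$ with $g\in T$ and $v\in V$.

\begin{Not}
Duality permutes the indecomposable projective $R$-modules, with orbits of size one or two. Let $P_1,\dots,P_r$ be the direct sums over these orbits. By the Krull--Schmidt theorem, every self-dual projective module is uniquely a sum of copies of the $P_i$. A space is \emph{of type $i$} if it is a sum of copies of $P_i$ as a module. The space $\Hy(P_i)^\ell$ is of type $i$ and has an automorphism of order $\ell$. We choose a space $E_i$ of smallest cardinality with these two properties, and a subgroup $Q_i\subset G(E_i)$ of order $\ell$.
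\end{Not}

\begin{lemma}\label{le:fixed}
We have $E_i^{Q_i}=0$. If $Q_i$ acts trivially on a space $W$, the $Q_i$-stable subspaces of $W\oplus E_i$ are the $S$ and the $S\oplus E_i$, where $S$ is a subspace of $W$.
\end{lemma}

\begin{proof}
If $E_i$ were the sum of two non zero stable subspaces, both would be of type $i$ and $Q_i$ would act faithfully on one of them. This contradicts minimality. By (\ref{eq:split}) we get $E_i^{Q_i}=0$. If $S'\subset W\oplus E_i$ is stable, then (\ref{eq:split}) gives $S'=(S'\cap W)\oplus(S'\cap E_i)$, and the second summand is $0$ or $E_i$.
\end{proof}

\begin{lemma}\label{le:w}
Let $X$ be a non zero space which is free over $R$. Then $X^8$ is a sum of copies of $\Hy$, and there are positive integers $w,c_1,\dots,c_r$ such that
\begin{equation}\label{eq:w}
X^w\simeq E_1^{c_1}\oplus\dots\oplus E_r^{c_r}.
\end{equation}
\end{lemma}

\begin{proof}
Write $m-1$ as a sum of four squares. Multiplication by the corresponding quaternion is an integral $4\times4$ matrix $A$ with ${}^tAA\equiv-1\bmod m$. So $V^4\simeq(-V)^4$ for every space $V$, and $V^8\simeq\Hy(V^4)$. This proves the first claim and shows that $V^8$ depends only on the module $V$. Every $P_i$ occurs in $X$, so there is a relation (\ref{eq:w}) between the underlying modules. Multiply it by $8$.
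\end{proof}

\begin{ex}\label{ex:w}
The orders of the classical groups give the following values of $w$, all orders being taken modulo $\ell$. Over a commutative ring with residue fields $\F_{q_1},\dots,\F_{q_r}$, one may take the least common multiple of the orders of the $q_i$ for $GL_n$, and of the $q_i^2$ for $Sp_{2n}$. For the unitary groups of $\F_{q^2}^n$ one may take the order of $-q$.
\end{ex}

\subsection{Unipotent isometries}

Let $e_1,f_1,\dots,e_s,f_s$ be the standard basis of $\Hy^s$ and let $L_s=\bigoplus e_iR$. In $V\oplus\Hy^s$ we have $L_s^\perp=V\oplus L_s$. Let $U_s(V)$ be the group of automorphisms of $V\oplus\Hy^s$ which act trivially on $L_s$ and on $L_s^\perp/L_s$.

\begin{lemma}\label{le:U}
\begin{enumerate}
\item The order of $U_s(V)$ is prime to $\ell$.
\item The map $u\mapsto u|_V-1$ is a surjective homomorphism $U_s(V)\to\Hom_R(V,L_s)$.
\item Given $a_1,\dots,a_s\in V$, there is $u\in U_s(V)$ with $u(f_i)\equiv f_i+a_i\bmod L_s$ for all $i$.
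\end{enumerate}
\end{lemma}

\begin{proof}
By duality $U_s(V)$ is also trivial on the quotient by $L_s^\perp$. So it is an iterated extension of abelian groups killed by $m$, which gives part 1. Let $u_i$ be the Eichler transformation
$$v\mapsto v-\varepsilon e_i\,h(a_i,v)\quad(v\in V),\qquad f_i\mapsto f_i+a_i-\varepsilon e_i\,\beta(a_i,a_i),$$
which fixes the other basis vectors of $\Hy^s$. It preserves $h$ and $\mu$. The product $u_1\cdots u_s$ proves part 3. It also proves part 2, because every linear form on $V$ is of the form $h(a,-)$.
\end{proof}

\section{Coefficient systems}

A \textbf{$\cQ$-module} is a functor from $\cQ$ to $k$-vector spaces. It is \textbf{finitely generated} if it is a quotient of a finite sum of functors $k[\Hom_\cQ(V,-)]$, and the same definition applies to coefficient systems. Every finitely generated coefficient system is the restriction of a finitely generated $\cQ$-module: since the tower is a full subcategory, it suffices to take the same generators and relations. From now on we work with $\cQ$-modules.

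\subsection{Modules of finite type}

An element of a $\cQ$-module is \textbf{torsion} if some isometry sends it to $0$. Two inclusions $V\to V\oplus C$ and $V\to V\oplus C'$ both map to $V\oplus C\oplus C'$, so the torsion elements form a submodule.

For a free $\Z/m$-module $P$ with dual $P^\vee$, we have $\Hy(P\otimes R)=(P\oplus P^\vee)\otimes R$. This defines a functor $\mathrm{VIC}(\Z/m)\to\cQ$.

\begin{defin}
A $\cQ$-module $M$ is \textbf{of finite type} if, for every space $V$, the $\mathrm{VIC}(\Z/m)$-module $P\mapsto M(V\oplus\Hy(P\otimes R))$ is finitely generated.
\end{defin}

Such a module takes finite dimensional values. By Theorem \ref{th:known}, the modules of finite type are closed under subquotients and extensions.

\begin{lemma}\label{le:ft}
\begin{enumerate}
\item A finitely generated $\cQ$-module is of finite type.
\item If $M$ is torsion and of finite type, then $M(V_n)=0$ for large $n$, in every tower.
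\end{enumerate}
\end{lemma}

\begin{proof}
An isometry $V'\to V\oplus\Hy(P\otimes R)$ can be written with at most $c=|V'||R|$ elements of $P$ and $c$ elements of $P^\vee$. By the Smith normal form, $P=P'\oplus P''$ with both summands free, where $P'$ has rank at most $2c$ and contains these vectors, and $P''$ is killed by these linear forms. The isometry then factors through $V\oplus\Hy(P'\otimes R)$. This proves part 1.

Every space embeds in some $\Hy^j$. So in part 2 a single $j$ can be chosen such that each of the finitely many generators is killed by adding $\Hy^j$. Hence $M(V\oplus\Hy^n)=0$ for large $n$. Since $X^8$ is a sum of copies of $\Hy$, it remains to apply this to $V=V_0,\dots,V_7$.
\end{proof}

\subsection{The parabolic shift}

The following functor is the analogue of the one introduced for VI-modules in \cite{N2}.

\begin{defin}
For a $\cQ$-module $M$, let $\Sb_sM(V)$ be the space of coinvariants of $U_s(V)$ in $M(V\oplus\Hy^s)$. Let $\iota:M\to\Sb_sM$ be induced by $V\subset V\oplus\Hy^s$.
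\end{defin}

An isometry $V\to V'$ maps $U_s(V)$ into $U_s(V')$, so $\Sb_sM$ is a $\cQ$-module. The functor $\Sb_s$ preserves finite type, and it is exact by Lemma \ref{le:U}.

\begin{prop}\label{pr:inj}
The kernel of $\iota:M\to\Sb_sM$ is torsion.
\end{prop}

\begin{proof}
Let $x\in M(V)$ with $\iota(x)=0$. The sum of the $U_s(V)$-translates of the image of $x$ in $M(V\oplus\Hy^s)$ is zero. By Lemma \ref{le:U}, this means that
\begin{equation}\label{eq:sum}
\sum_{\alpha\in\Hom_R(V,L_s)}(1+\alpha)x=0,
\end{equation}
where $1+\alpha$ denotes the isometry $v\mapsto v+\alpha(v)$.

Put $n=s|V|+1$ and $B=\Hom_R(V,L_n)$. Let $\mathfrak a$ be the kernel of the linear map
$$k[B]\to M(V\oplus\Hy^n),\qquad[\alpha]\mapsto(1+\alpha)x.$$
The group $U_n(V)$ realizes all translations of $B$, so $\mathfrak a$ is an ideal. If $L\subset L_n$ is spanned by $s$ members of a basis, some isometry $\Hy^s\to\Hy^n$ maps $L_s$ onto $L$. By (\ref{eq:sum}), the sum $\sigma_L$ of the elements of the subgroup $\Hom_R(V,L)$ then lies in $\mathfrak a$.

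Let $\chi:B\to\bar k^\times$ be a character. The group $B$ is a sum of $n$ copies of $\Hom_R(V,R)$, which has $|V|$ characters. So $\chi$ has the same restriction to $s+1$ of these copies, say those with indices $i_0,\dots,i_s$. Let $L$ be spanned by the $e_{i_j}-e_{i_0}$ for $1\le j\le s$. Then $\chi$ is trivial on $\Hom_R(V,L)$, and $\chi(\sigma_L)=|V|^s\neq0$. Thus $\mathfrak a$ lies in no maximal ideal. It therefore contains $[0]$, that is, $x$ vanishes in $M(V\oplus\Hy^n)$.
\end{proof}

\subsection{Standard modules}

For an isometry $g:V\to V'$ and an $R$-submodule $N\subset V$, put
$$g_*N=(g^*)^{-1}(N)=gN\oplus(gV)^\perp.$$
It has the same index as $N$, and it determines $N$.

\begin{defin}
A \textbf{grading of index $d$} on a $\cQ$-module $I$ is a decomposition into \emph{blocks}
$$I(V)=\bigoplus_NI(V)_N,$$
where $N$ runs over all the $R$-submodules of $V$ with $|V/N|=d$, such that every isometry $g:V\to V'$ maps $I(V)_N$ into $I(V')_{g_*N}$. The module is \textbf{standard of index $d$} if all these maps between blocks are bijective.
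\end{defin}

\begin{ex}\label{ex:rep}
The module $k[\Hom_\cQ(V,-)]$ is standard of index $|V|$, an isometry $\phi$ being placed in the block of $(\phi V)^\perp$.
\end{ex}

\begin{remark}\label{re:tors}
A standard module has no torsion. The torsion submodule of a graded module is graded. If the maps between blocks are surjective, the quotient by the torsion submodule is therefore standard.
\end{remark}

\begin{prop}\label{pr:shift}
Let $I$ be standard of index $d$. Then $\iota$ is injective and
$$\Sb_sI=\iota I\oplus J,$$
where the quotient of $J$ by its torsion submodule is a finite sum of standard modules of index less than $d$. If $L_s\not\subset N$, the image of $I(V\oplus\Hy^s)_N$ lies in $J(V)$.
\end{prop}

\begin{proof}
Write $L=L_s$. For $N\subset V\oplus\Hy^s$ of index $d$, let $\overline N$ be the image of $N\cap L^\perp$ in $L^\perp/L=V$. The module $V/\overline N$ is a quotient of $L^\perp/(N\cap L^\perp)$, which embeds in $(V\oplus\Hy^s)/N$. So $\overline N$ has index at most $d$, with equality if and only if
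\begin{equation}\label{eq:top}
L\subset N\quad\mbox{and}\quad N+L^\perp=V\oplus\Hy^s.
\end{equation}
The map $N\mapsto\overline N$ is invariant under $U_s(V)$ and is compatible with isometries $V\to V'$. Grouping the blocks according to $\overline N$, we obtain $\Sb_sI=\bigoplus_{j\le d}J_j$, where $J_j$ has a grading of index $j$.

Let us show that the maps between the blocks of $J_j$ are surjective. Let $V'=V\oplus C$, and let $N'\subset V'\oplus\Hy^s$ satisfy $\overline{N'}\supset C$. Since $C$ is projective, there is a linear map $\alpha:C\to L$ with $c+\alpha(c)\in N'$ for all $c\in C$. By Lemma \ref{le:U}, some $u\in U_s(V')$ restricts to $1+\alpha$ on $C$. Then $u^{-1}N'$ contains $C$, so it equals $N\oplus C$ with $N\subset V\oplus\Hy^s$ and $\overline N\oplus C=\overline{N'}$. The blocks of $N'$ and $N\oplus C$ have the same image in the coinvariants, and the latter block comes from that of $N$. This proves surjectivity. By Remark \ref{re:tors}, the module $J=\bigoplus_{j<d}J_j$ has the stated form.

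Now let $N$ satisfy (\ref{eq:top}). There are $a_i\in V$ with $f_i+a_i\in N$. For $u$ as in part 3 of Lemma \ref{le:U}, the module $u^{-1}N$ contains $\Hy^s$, so it equals $\overline N\oplus\Hy^s$. Hence $\iota$ maps $I$ onto $J_d$. It is injective by Proposition \ref{pr:inj}, as $I$ has no torsion.
\end{proof}

\begin{Not}
Let $\pi:\Sb_sI\to I$ be the map with kernel $J$ such that $\pi\iota=id$. For a submodule $K\subset I$, put $K^{(s)}=\pi(\Sb_sK)$. We have $K\subset K^{(s)}\subset I$.
\end{Not}

\begin{lemma}\label{le:block}
Suppose that the projection $K(V)\to I(V)_{N_0}$ is onto. Then $K^{(s)}(V)$ contains $I(V)_{N_0}$ for all large $s$.
\end{lemma}

\begin{proof}
Let $n_1,\dots,n_s$ generate $N_0$, and consider the isometry
$$g:V\to V\oplus\Hy^s,\qquad g(v)=v+\sum_if_i\,h(n_i,v).$$
Its adjoint is the identity on $V$, sends $e_i$ to $n_i$ and kills $f_i$. So $g_*N_0=N_0\oplus\Hy^s$. Moreover $L_s\subset g_*N$ if and only if $N_0\subset N$, and for $N$ of index $d$ this forces $N=N_0$.

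For $x\in I(V)$, let $\theta(x)$ be the image under $\pi$ of the class of $gx$. By Proposition \ref{pr:shift}, $\theta$ kills every block other than $I(V)_{N_0}$. Both $g$ and the inclusion map this block bijectively onto the block of $N_0\oplus\Hy^s$, so $\theta$ restricts to an automorphism of it. Hence $I(V)_{N_0}=\theta(K(V))\subset K^{(s)}(V)$.
\end{proof}

\subsection{Reduction to standard modules}

\begin{theorem}\label{th:dev}
Let $\mathcal G$ be a class of $\cQ$-modules of finite type, stable under isomorphism. Assume that
\begin{enumerate}
\item $\mathcal G$ contains all modules of finite type which are torsion or standard,
\item if two terms of a short exact sequence lie in $\mathcal G$, so does the third.
\end{enumerate}
Then $\mathcal G$ contains every subquotient of a finitely generated $\cQ$-module.
\end{theorem}

\begin{proof}
All modules in this proof are of finite type. Call a module \emph{good} if all its subquotients lie in $\mathcal G$. Torsion modules are good, and good modules are closed under subquotients and extensions. By Example \ref{ex:rep}, it suffices to show that a standard module $I$ is good. We use induction on its index $d$. By assumption 2, it is enough to prove that every submodule $K\subset I$ lies in $\mathcal G$.

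Let $K^{gr}\supset K$ be the submodule spanned by the components of the elements of $K$ in the blocks. Let $I'\subset I$ be the preimage of the torsion submodule of $I/K^{gr}$. By Remark \ref{re:tors}, $I/I'$ is standard, and hence so is $I'$. Replacing $I$ by $I'$, we may assume that $I/K^{gr}$ is torsion.

We claim that $I/K^{(s)}$ is torsion for large $s$. Since $I$ is of finite type, there are finitely many blocks which generate a submodule containing every $I(\Hy^n)$. Each of them is finite dimensional, so some isometry maps it onto a block contained in $K^{gr}$. By Lemma \ref{le:block}, these new blocks lie in $K^{(s)}$ for large $s$. Thus all elements of $(I/K^{(s)})(\Hy^n)$ are torsion. Every space embeds in some $\Hy^n$, and the claim follows.

Fix such an $s$. The module $J$ of Proposition \ref{pr:shift} is good by induction (it is zero if $d=1$). The kernel of
$$\Sb_sK/\iota K\longrightarrow\Sb_sI/\iota I\simeq J$$
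is $(\Sb_sK\cap\iota I)/\iota K$. This is isomorphic to the kernel of $I/K\to\Sb_s(I/K)$, so it is torsion by Proposition \ref{pr:inj}. Therefore $\Sb_sK/\iota K$ is good, and so is its quotient $K^{(s)}/K$. By the claim, $I/K$ is good. Since $I\in\mathcal G$, we conclude that $K\in\mathcal G$.
\end{proof}

\section{Divided powers and cohomology}

In this section we let a divided power algebra act on cohomology by transfer, as in \cite{NS}. We first single out a class of modules over this algebra to which Theorem \ref{th:dev} can be applied.

\subsection{Modules over the divided power algebra}

Let $D$ be the commutative $k$-algebra with generators $y_i^{[a]}$, for $1\le i\le r$ and $a\ge0$, and relations
$$y_i^{[0]}=1,\qquad y_i^{[a]}y_i^{[b]}=\binom{a+b}{a}y_i^{[a+b]}.$$
It has the basis $y^{[\mathbf a]}=\prod_iy_i^{[a_i]}$, indexed by $\mathbf a\in\mathbb N^r$. All $D$-modules are $\Z^r$-graded, and morphisms have degree $0$. We put $y_i^{[-1]}=0$. For $r=1$ the next lemma is Proposition 3.2 of \cite{NS}.

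\begin{lemma}\label{le:conn}
Let $F$ be a $D$-module whose degrees are bounded below in each coordinate. Let $\delta_1,\dots,\delta_r$ be commuting linear operators on $F$, where $\delta_i$ lowers the $i$-th degree by one, commutes with $y_j^{[a]}$ for $j\ne i$, and satisfies
$$\delta_iy_i^{[a]}=y_i^{[a]}\delta_i+y_i^{[a-1]}.$$
Then $F\simeq D\otimes_kZ$, where $Z=\bigcap_i\ker\delta_i$.
\end{lemma}

\begin{proof}
Let $r=1$. The operator $\rho=\sum_a(-1)^ay^{[a]}\delta^a$ satisfies $\delta\rho=0$ and $\sum_by^{[b]}\rho\,\delta^b=id$. So $D\otimes Z\to F$ is onto. It is injective, because $\delta^b$ sends $\sum_{a\le b}y^{[a]}z_a$ to $z_b$ when the $z_a$ lie in $Z$. In general $\ker\delta_1$ is stable under the operators of index $j\neq1$, and we use induction on $r$.
\end{proof}

By the theorem of Lucas, $D=k[z_{ij}]/(z_{ij}^\ell)$ with $z_{ij}=y_i^{[\ell^j]}$. So $D=D_{<s}\otimes D_{\ge s}$, the two factors being generated by the $z_{ij}$ with $j<s$ and with $j\ge s$. A finitely presented module involves finitely many variables in its presentation. For all large $s$ it therefore has the form
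\begin{equation}\label{eq:fp}
F=D_{\ge s}\otimes_kF_{(s)},
\end{equation}
with $F_{(s)}$ a finite dimensional $D_{<s}$-module. Morphisms descend in the same way, so kernels and cokernels of morphisms of finitely presented modules are finitely presented.

\begin{defin}
Fix $\mathbf c=(c_1,\dots,c_r)$ with all $c_i\ge1$. A $D$-module $F$ is \textbf{negligible} if, for each $\mathbf a$, we have $F_{\mathbf a+n\mathbf c}=0$ for large $n$. These modules form a Serre subcategory. In the quotient category, let $\mathcal F$ be the class of objects isomorphic to finitely presented modules. Let $\cP$ be the class of objects having a finite filtration with quotients in $\mathcal F$.
\end{defin}

In one variable, a result close to the next lemma is in \cite{NS2}, Section 9.

\begin{lemma}\label{le:lift}
In the quotient category, every morphism between finitely presented modules $F$ and $F'$ comes from a morphism of $D$-modules.
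\end{lemma}

\begin{proof}
Put $\eta_s=y^{[\ell^s\mathbf c]}$. Up to a non zero scalar, it is a monomial in the variables of $D_{\ge s}$. Given $\mathbf a$, we have $F'_{\mathbf a}\subset1\otimes F'_{(s)}$ for large $s$, for reasons of degree. So every non zero element of $D_{\ge s}$ acts injectively on $F'_{\mathbf a}$. In particular $F'$ has no non zero negligible submodule. Our morphism is therefore represented by a $D$-linear map $\phi:F^1\to F'$, where $F^1\subset F$ and $F/F^1$ is negligible.

Let $x\in F_{\mathbf a}$. For large $s$ we have $\eta_sx\in F^1$, and $\phi(\eta_sx)$ is killed by the annihilator of $\eta_s$ in $D_{\ge s}$. In a truncated polynomial algebra, an element killed by the annihilator of a monomial is a multiple of this monomial. Since $F'$ is free over $D_{\ge s}$, we get $\phi(\eta_sx)=\eta_sx_s$ for a unique $x_s\in F'_{\mathbf a}$.

If $s'$ is large compared with $s$, then $\eta_s\eta_{s'}\neq0$ and
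$$\eta_s\eta_{s'}x_s=\phi(\eta_s\eta_{s'}x)=\eta_s\eta_{s'}x_{s'}.$$
So $x_s$ is independent of $s$ for large $s$. By uniqueness, $x\mapsto x_s$ is $D$-linear and extends $\phi$.
\end{proof}

\begin{prop}\label{pr:P}
\begin{enumerate}
\item The class $\cP$ is closed under extensions, kernels and cokernels.
\item If $F\in\cP$, then $n\mapsto\dim F_{n\mathbf c}$ is eventually periodic, with period a power of $\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
Closure under extensions is clear. By Lemma \ref{le:lift}, $\mathcal F$ is closed under kernels and cokernels. Let $\phi:A\to B$ be a morphism between objects of $\cP$.

Suppose first that $A\in\mathcal F$, and use induction on the length of a filtration of $B$. Choose $B'\subset B$ with a shorter filtration and with $B/B'\in\mathcal F$. The kernel $A'$ of $A\to B/B'$ lies in $\mathcal F$. Let $\phi':A'\to B'$ be the restriction of $\phi$. Then $\ker\phi=\ker\phi'$, and $\operatorname{coker}\phi$ is an extension of $\operatorname{coker}(A\to B/B')$ by $\operatorname{coker}\phi'$. So both lie in $\cP$.

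In general, use induction on the length of a filtration of $A$, and choose $A'\subset A$ in the same way. The first case applies to $\bar\phi:A/A'\to B/\phi(A')$. This map has the same cokernel as $\phi$, and $\ker\phi$ is an extension of $\ker\bar\phi$ by $\ker(\phi|_{A'})$. This proves part 1.

The function in part 2, considered for large $n$, is additive and vanishes on negligible modules. So we may assume (\ref{eq:fp}). The algebra $D_{\ge s}$ has dimension one in the degrees of $\ell^s\mathbb N^r$ and vanishes elsewhere. For large $n$, the dimension of $F_{n\mathbf c}$ is thus the sum of the $\dim(F_{(s)})_{\mathbf b}$ over all $\mathbf b\equiv n\mathbf c\bmod\ell^s$.
\end{proof}

\subsection{Transfer and the Leibniz rule}

Inner automorphisms act trivially on cohomology, so $H^t(G(V),M(V))$ depends canonically on the isomorphism class of $V$ only. By cancellation, these classes embed in their Grothendieck group. For an element $v$ of that group, put $\Gamma^t(M)_v=H^t(G(V),M(V))$ if $v=[V]$, and $\Gamma^t(M)_v=0$ if $v$ is not the class of a space.

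\begin{defin}
For a space $S$, the \textbf{transfer} $y_S:\Gamma^t(M)_{[V]}\to\Gamma^t(M)_{[V\oplus S]}$ is the composite
$$H^t(G(V),M(V))\to H^t(G(V)\times G(S),M(V\oplus S))\xrightarrow{\cor}H^t(G(V\oplus S),M(V\oplus S)).$$
The first map is inflation followed by $M(V)\to M(V\oplus S)$.
\end{defin}

The transfer is natural in $M$ and commutes with connecting homomorphisms. Corestriction is transitive, and $\cor\circ\res$ is multiplication by the index. Hence
\begin{equation}\label{eq:prod}
y_Sy_{S'}=[G(S\oplus S'):G(S)\times G(S')]\;y_{S\oplus S'}.
\end{equation}

\begin{Not}
Fix a space $V_0$. We denote by $\Gamma^t(M)$ the $\Z^r$-graded vector space whose component of degree $\mathbf a$ is $\Gamma^t(M)_v$ with $v=[V_0]+\sum_ia_i[E_i]$. Counting the multiplicity of $P_i$ shows that its degrees are bounded below in each coordinate.
\end{Not}

\begin{lemma}\label{le:D}
The operators $y_i^{[a]}=y_{E_i^a}$ make $\Gamma^t(M)$ a $D$-module.
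\end{lemma}

\begin{proof}
They commute by (\ref{eq:prod}). For $S=E_i^a$ and $S'=E_i^b$, the index in (\ref{eq:prod}) is the number $\nu(a,b)$ of subspaces of $E_i^{a+b}$ isomorphic to $E_i^a$. Let $Q_i$ act on the last summand and count the fixed points with Lemma \ref{le:fixed}. For $a,b\ge1$ we get $\nu(a,b)\equiv\nu(a,b-1)+\nu(a-1,b)\bmod\ell$. Hence $\nu(a,b)\equiv\binom{a+b}a$.
\end{proof}

\begin{defin}
Let $I$ be standard. The sum of the blocks $I(W\oplus E_i)_N$ with $N\supset E_i$ is identified with $I(W)$. Let $p:I(W\oplus E_i)\to I(W)$ be the projection onto these blocks. We define
$$\delta_i:\Gamma^t(I)_{[W\oplus E_i]}\to\Gamma^t(I)_{[W]}$$
as restriction to $G(W)$ followed by $p$. On the other components, $\delta_i=0$.
\end{defin}

The $\delta_i$ commute, since both composites of $\delta_i$ and $\delta_j$ restrict and then project onto the blocks with $N\supset E_i\oplus E_j$. The map $p$ is equivariant for $G(W)\times Q_i$, where $Q_i$ acts trivially on $I(W)$.

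\begin{theorem}[Leibniz rule]\label{th:leib}
Let $I$ be standard and let $S$ be a space. Then
$$\delta_i\,y_S=y_S\,\delta_i+y_{S^-}\quad\mbox{if } S\simeq S^-\oplus E_i,$$
and $\delta_i\,y_S=y_S\,\delta_i$ if $S$ has no subspace isomorphic to $E_i$.
\end{theorem}

\begin{proof}
We drop the index $i$. Let $x\in H^t(G(V),I(V))$. We may assume that $Y=V\oplus S$ is isomorphic to some $W\oplus E$, since otherwise all the terms lie in a zero component.

The cosets of $G(V)\times G(S)$ in $G(Y)$ correspond to the subspaces $S'\subset Y$ isomorphic to $S$. For each of them $S'^\perp\simeq V$, so $x$ gives by inflation a class $x_{S'}\in H^t(G(S'^\perp)\times G(S'),I(Y))$. Put $\Pi=G(W)\times Q$ and let $\Pi_{S'}$ be the stabilizer of $S'$ in $\Pi$. By the double coset formula, $\delta y_Sx$ is the restriction to $G(W)$ of
\begin{equation}\label{eq:mackey}
\sum_{S'\bmod\Pi}\cor_{\Pi_{S'}}^{\Pi}\big(p\,\res x_{S'}\big)\in H^t(\Pi,I(W)).
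\end{equation}

Suppose that $Q$ does not stabilize $S'$. Then $\Pi_{S'}\cap Q=1$, so $\Pi_{S'}$ projects isomorphically onto a subgroup $G'$ of $G(W)$. It has index $\ell$ in $G'\times Q$. As $Q$ acts trivially on $I(W)$, every class in $H^t(\Pi_{S'},I(W))$ is the restriction of a class of $G'\times Q$ inflated from $G'$. Its corestriction to $G'\times Q$ is $\ell$ times that class, which is zero. So $S'$ contributes nothing to (\ref{eq:mackey}).

By Lemma \ref{le:fixed} and cancellation, the $Q$-stable $S'$ form at most two orbits. For each of them $\Pi_{S'}=G'\times Q$ with $G'\subset G(W)$, and
$$\res^\Pi_{G(W)}\cor_{\Pi_{S'}}^\Pi=\cor_{G'}^{G(W)}\res^{\Pi_{S'}}_{G'}.$$
\begin{enumerate}
\item The subspaces $S'\subset W$. They exist if and only if $V\simeq V^-\oplus E$ for some $V^-$; otherwise $\delta x=0$. We then have $W=V^-\oplus S'$ and $G'=G(V^-)\times G(S')$. The map $I(V^-\oplus E)\to I(Y)\xrightarrow{p}I(W)$ equals $I(V^-\oplus E)\xrightarrow{p}I(V^-)\to I(W)$, as one sees on each block. So this orbit contributes $y_S\delta x$.
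\item The subspaces $S'=S^-\oplus E$ with $S^-\subset W$. They exist if and only if $E$ is isomorphic to a subspace of $S$. We then have $W\simeq V\oplus S^-$ and $G'=G(V)\times G(S^-)$. The map $I(V)\to I(Y)\xrightarrow{p}I(W)$ is the one induced by $V\subset W$. So this orbit contributes $y_{S^-}x$.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}[Finite fields]
For $GL_n(\F_q)$, with $w$ the order of $q$ modulo $\ell$, Lemma \ref{le:D} amounts to the identity $\binom{aw}{bw}_q=\binom ab$ at a primitive $w$-th root of unity (see \cite{Hd}, Proposition 2.2). With constant coefficients, $\delta$ is the $w$-th iterate of the $q$-derivation of \cite{NSS}. The proof above reaches this iterate without any rule for the first step.
\end{remark}

\subsection{The cohomology of a standard module}

\begin{lemma}\label{le:bound}
Let $I$ be standard and of finite type. For $V=V_0\oplus\Hy^n$, the dimension of $H^t(G(V),I(V))$ is bounded independently of $n$.
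\end{lemma}

\begin{proof}
There is an integer $c$ such that, for $n\ge c$, the $G(V)$-translates of the image of $I(V_0\oplus\Hy^c)$ span $I(V)$. So every $N$ with a non zero block is conjugate to $N'\oplus\Hy^{n-c}$ for one of the finitely many $N'\subset V_0\oplus\Hy^c$. Fix $N'$, put $N=N'\oplus\Hy^{n-c}$, and let $B=I(V)_N$. The dimension of $B$ does not depend on $n$. By Shapiro's lemma, it suffices to bound the cohomology of the stabilizer of $N$ with coefficients in $B$.

Let $G^0$ be the subgroup of this stabilizer which acts trivially on $V/N$. It is normal of bounded index. By the Hochschild--Serre spectral sequence, it suffices to bound $H^j(G^0,B)$ for $j\le t$.

By Lemmas \ref{le:fixed} and \ref{le:w}, some $\Hy^b$ has an automorphism of order $\ell$ with no non zero fixed vector. Let $n\ge c+b$. Since $G^0\supset G(\Hy^{n-c})$, the group $G^0$ has an element of order $\ell$ whose fixed vectors lie in $V_0\oplus\Hy^{c+b}$. Let $T$ be a Sylow $\ell$-subgroup of $G^0$ containing it, and put $V'=[V,T]$.

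As $T$ is trivial on $V/N$, we have $V'\subset N$. By (\ref{eq:split}), it follows that $T\subset G(V')\subset G^0$. It also follows that $B$ is the image of a block of $I(V^T)$, so that $G(V')$ acts trivially on $B$. The index of $G(V')$ in $G^0$ is prime to $\ell$, and restriction is therefore an injection
$$H^j(G^0,B)\hookrightarrow H^j(G(V'),k)\otimes B.$$
Finally $V^T\subset V_0\oplus\Hy^{c+b}$. Hence $V'=V''\oplus\Hy^{n-c-b}$ for one of the finitely many subspaces $V''$ of $V_0\oplus\Hy^{c+b}$. Part 2 of Theorem \ref{th:known} now bounds $H^j(G(V'),k)$.
\end{proof}

\begin{prop}\label{pr:free}
If $I$ is standard and of finite type, then $\Gamma^t(I)$ is a free $D$-module of finite rank.
\end{prop}

\begin{proof}
For $j\ne i$, the space $E_i$ does not embed in $E_j^a$. So Theorem \ref{th:leib} gives the hypotheses of Lemma \ref{le:conn}, and $\Gamma^t(I)\simeq D\otimes Z$. Thus
$$\dim\Gamma^t(I)_{\mathbf a}=\sum_{\mathbf b\le\mathbf a}\dim Z_{\mathbf b}.$$
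By Lemma \ref{le:w}, there are $\mathbf a$ with all coordinates arbitrarily large such that $\bigoplus_iE_i^{a_i}$ is a sum of copies of $\Hy$. For these $\mathbf a$ the left hand side is bounded, by Lemma \ref{le:bound}. Hence $Z$ is finite dimensional.
\end{proof}

\subsection{The periodicity theorem}

\begin{theorem}\label{th:main}
Let $V_n=V_0\oplus X^n$ be a tower and let $w$ satisfy (\ref{eq:w}). Let $M$ be a finitely generated coefficient system, or a subquotient of a finitely generated $\cQ$-module, and put $M_n=M(V_n)$. For every $t\ge0$ there is $s\ge0$ such that
$$\dim H^t(G_n,M_n)=\dim H^t(G_{n+w\ell^s},M_{n+w\ell^s})\quad\mbox{for all large } n.$$
\end{theorem}

\begin{proof}
As noted at the beginning of Section 3, it suffices to treat the second case. Define $\cP$ with the vector $\mathbf c$ of (\ref{eq:w}). Let $\mathcal G$ be the class of modules $M'$ of finite type such that $\Gamma^t(M')\in\cP$ for all $t$.

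If $M'$ is torsion, then $\Gamma^t(M')$ is negligible by Lemma \ref{le:ft}. If $M'$ is standard, it lies in $\mathcal G$ by Proposition \ref{pr:free}. A short exact sequence of $\cQ$-modules gives a long exact sequence of $D$-modules, so $\mathcal G$ satisfies the second assumption of Theorem \ref{th:dev} by Proposition \ref{pr:P}. Therefore $M\in\mathcal G$.

The component of degree $n\mathbf c$ of $\Gamma^t(M)$ is $H^t(G_{wn},M_{wn})$. By Proposition \ref{pr:P}, its dimension is eventually periodic with period a power of $\ell$. It remains to repeat the argument with $V_1,\dots,V_{w-1}$ in place of $V_0$.
\end{proof}

\begin{coro}
Let $M$ be a finitely generated functor from $\cQ$ to $\Z/\ell^j$-modules. Then the isomorphism class of the abelian group $H^t(G_n,M(V_n))$ is eventually periodic in $n$, with period dividing $w\ell^s$ for some $s$.
\end{coro}

\begin{proof}
Take $k=\F_\ell$. The transfers make $\Gamma^t(M)$ a graded module over the polynomial ring $\widetilde D$ over $\Z$ in the symbols $y_i^{[a]}$, $a\ge1$. Define $\widetilde\cP$ like $\cP$, with the same class $\mathcal F$, but in the category of $\widetilde D$-modules modulo negligible ones. Since $D$ is a quotient of $\widetilde D$, Lemma \ref{le:lift} and Proposition \ref{pr:P} hold with the same proofs, the length replacing the dimension.

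Each $\ell^iM/\ell^{i+1}M$ is a finitely generated $\cQ$-module. So the proof of the theorem and the long exact sequences give $\Gamma^t(M)\in\widetilde\cP$. The image of multiplication by $\ell^i$ then lies in $\widetilde\cP$ too. The lengths of these images determine the group.
\end{proof}

\subsection{Examples}

\begin{ex}[The shape of the period is optimal]
Let $G_n=Sp_{2n}(\F_q)$, let $w$ be the order of $q^2$ modulo $\ell$, and put $a=w\ell^s$. Let $M_n$ be the kernel of the augmentation on the permutation module of non degenerate subspaces of dimension $2a$ in $\F_q^{2n}$. This is a submodule of a finitely generated module. For $n\ge a$, the space $H^0(G_n,M_n)$ is a line if $\ell$ divides the number
$$q^{2a(n-a)}\binom na_{q^2}$$
of these subspaces, and is zero otherwise. By the $q$-analogue of the theorem of Lucas, the Gaussian coefficient is congruent to $\binom{\lfloor n/w\rfloor}{\ell^s}$ modulo $\ell$. It vanishes exactly when the remainder of $n$ modulo $w\ell^{s+1}$ is less than $w\ell^s$. The least eventual period is thus $w\ell^{s+1}$.
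\end{ex}

\begin{ex}[Level subgroups]
Let $\mathrm{Mod}_g^1(m)$ be the subgroup of level $m$ in the mapping class group of a surface of genus $g$ with one boundary component. Putman and Sam \cite{PS} proved that the spaces $H_j(\mathrm{Mod}_g^1(m),k)$ form a finitely generated $\mathrm{SI}(\Z/m)$-module. So for $\ell\nmid m$ and all $t,j$, the dimension of
$$H^t\big(Sp_{2g}(\Z/m),\,H_j(\mathrm{Mod}_g^1(m),k)\big)$$
is eventually periodic in $g$.
\end{ex}

\section{A question on the period}

Our argument does not treat the case where $\ell$ divides $|R|$. It also gives no explicit bound for $s$, or for the rank from which periodicity holds. For VI-modules, such bounds are proved in \cite{NSS}, and they grow with $t$. For FI-modules, Nagpal and Snowden obtain a period which does not depend on $t$.

\begin{question}
In Theorem \ref{th:main}, can $s$ be chosen independently of $t$?
\end{question}

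The answer is positive for standard modules. Indeed, by Proposition \ref{pr:free} one may then take $s=0$.

\end{document}
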